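\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\intv}{\mathbb{I}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\pca}{\mathcal{A}}
\newcommand{\eff}{\mathcal{E}ff}
\newcommand{\rt}{\mathbf{RT}}
\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\wisc}{\mathbf{WISC}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Eq}{\operatorname{Eq}}
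\newcommand{\isEquiv}{\operatorname{isEquiv}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\unglue}{\mathtt{unglue}}
\newcommand{\atom}{\mathtt{atom}}
\newcommand{\mkset}{\mathtt{set}}
\newcommand{\glue}{\mathtt{glue}}
\newcommand{\eq}{\mathtt{eq}}

\title{A Model Structure and Univalent Universes\\ in the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that the effective topos carries a proper algebraic model
  structure whose cofibrations are the monomorphisms and whose interval
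  is $\nabla 2$. This proves a conjecture of Swan, and extends the model
  structure of Frumin and Van den Berg from the fibrant objects to the
  whole topos.

  We will show that every fibration is a pullback of a univalent
  fibration with fibrant base. Given enough inaccessible cardinals these
  universes can be closed under the type formers. Hence the effective
  topos is itself a model of Martin-L\"of type theory with univalent
  universes, with no need to pass to simplicial or cubical objects.

  We will show that its homotopy category contains the homotopy category
  of finite CW complexes as a full subcategory.

  The same holds for the realizability topos on any non trivial pca. The
  interval is not tiny, so the usual construction of universes is
  unavailable. We replace it with a recursion principle for \emph{paths}
  in $W$-types with reductions.
\end{abstract}

\section{Introduction}
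\label{sec:intro}

A homotopical model of type theory begins with an interval. In the
effective topos $\eff$ \cite{hyland} there is a natural candidate, the
object $\nabla 2$, which has two points that no computation can tell
apart. Van Oosten \cite{vanoostenhtpy} based a notion of homotopy on this
idea. Frumin and Van den Berg \cite{frumin} then defined fibrations by
open box filling with respect to $\nabla 2$. They obtained a model
structure on the full subcategory of fibrant objects, and a model of type
theory with $\Sigma$, $\Pi$, identity types and function extensionality.

The restriction to fibrant objects was needed because $\eff$ is not
cocomplete, so that the classical small object argument does not apply.
Swan \cite{swanwred} removed this obstacle with his \emph{$W$-types with
reductions}, which he used to construct two algebraic weak factorisation
systems (awfs's) on all of $\eff$. He conjectured that they form an
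algebraic model structure \cite[Conjecture 9.4]{swanwred}.

Behind the conjecture lies the question of universes. In cubical sets one
constructs a universe of fibrations, proves that it is fibrant and
univalent \cite{cchm}, and then deduces the model structure
\cite{sattler}. The universe exists because the interval is \emph{tiny},
meaning that $(-)^\intv$ has a right adjoint \cite{lops}. The interval
$\nabla 2$ is not tiny. Realizability models of univalence have instead
been sought in categories of diagrams, such as cubical assemblies
\cite{uemura}, or of groupoids \cite{awodeyemmenegger}.

We will see that $\eff$ already has univalent universes. More precisely,
we prove the following for the realizability topos $\rt(\pca)$ on any non
trivial pca $\pca$.
\begin{enumerate}
\item Swan's two awfs's form a proper, cartesian closed, algebraic model
  structure, and every fibration is a pullback of a univalent fibration
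  with fibrant base (theorem \ref{thm:rtmodel}).
\item If there are arbitrarily large inaccessible cardinals, then every
  fibration is classified by the first of a cumulative hierarchy of
  univalent universes closed under $\Sigma$, $\Pi$ and identity types
  (theorem \ref{thm:tower}).
\item The homotopy category of finite CW complexes is equivalent to a full
  subcategory of the homotopy category of $\rt(\pca)$ (theorem
  \ref{thm:finite}). For example, the homotopy classes of maps between
  spheres in $\eff$ are the classical ones.
\end{enumerate}

The first item is a special case of a theorem about elementary toposes
with an interval satisfying three conditions, which we call \emph{tame}.
We will also see that no fibration in $\rt(\pca)$ classifies all
propositions. So we cannot hope to take a universe to consist of
\emph{all} small fibrations, and must generate it inductively. We do this
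with a $W$-type with reductions, in which the reductions make the universe
fibrant and univalent. The main difficulty is then to show that the family
over it is a fibration. A fibration structure assigns data to paths rather
than to points, so it cannot be obtained from initiality. Our main tool,
theorem \ref{thm:descent}, constructs it by recursion on paths.

\subsection{On the Internal Language and the Metatheory}

In sections \ref{sec:fib} to \ref{sec:model}, $\catc$ is an elementary
topos with natural number object that satisfies the weak choice axiom
$\wisc$, which we recall in section \ref{sec:reviewW}. We use its internal
language, and identify a map $A \rightarrow \Gamma$ with a family
$(A_\gamma)_{\gamma \in \Gamma}$. For $\varphi \in \Omega$ we write
$[\varphi]$ for the corresponding subset of $1$. An element of $A$
\emph{on $\varphi$}, or partial element, is a function
$[\varphi] \rightarrow A$. When we say that some data \emph{gives} an
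element of a set, we mean that we define a function, uniformly in any
parameters.

Our metatheory is $\zfc$. Inaccessible cardinals are used only in section
\ref{sec:rtuniv}. As in \cite{frumin}, model categories are required to
have finite limits and colimits only.

\section{Fibrations over a Tame Interval}
\label{sec:fib}

\subsection{Definitions}

Fix a De Morgan algebra $\intv$ in $\catc$ with $0 \neq 1$. A \emph{path}
in $X$ is an element of $X^\intv$, and $\Path(x, x')$ is the set of paths
from $x$ to $x'$. A relation $<$ on an object $X$ is \emph{well founded} if
$X$ is the only subobject $X'$ of $X$ that is inductive, in the sense that
$(\forall y < x.\, y \in X') \Rightarrow x \in X'$.

\begin{definition}
  \label{def:tame}
  We say $\intv$ is \emph{tame} if the following hold.
  \begin{enumerate}
  \item It is connected: internally, every map $\intv \rightarrow 2$ is
    constant.
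  \item It is internally projective: if each member of a family
    $(X_i)_{i \in \intv}$ is inhabited, then so is $\Pi_i X_i$.
  \item Whenever $<$ is a well founded relation on an object $X$, the
    following relation on $X^\intv$ is well founded.
    \begin{equation*}
      q \prec p \quad :\Leftrightarrow \quad
      \forall j \in \intv \; \exists i \in \intv .\; q(j) < p(i)
    \end{equation*}
  \end{enumerate}
\end{definition}

We assume from now on that $\intv$ is tame. The first two conditions imply
\begin{equation}
  \label{eq:or}
  (\forall i .\, \varphi_i \vee \psi_i) \;\Rightarrow\;
  (\forall i .\, \varphi_i) \vee (\forall i .\, \psi_i),
\end{equation}
since there exists a function $\intv \rightarrow 2$ that selects a true
disjunct, and it is constant.

\begin{definition}
  We write $\Ext(A)$ for the set of \emph{extension operators} on $A$, that
  is, functions taking each partial element of $A$ to an element that
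  extends it.

  An \emph{open box} in a family $(A_i)_{i \in \intv}$ consists of
  $\varphi \in \Omega$ together with $u_i \in A_i$ on
  $\varphi \vee (i = 0)$, for each $i$. We write $\Fill(A)$ for the set of
  \emph{filling operators}, that is, functions taking each open box to an
  element of $\Pi_i A_i$ that extends it.

  For a family $A$ over $\Gamma$, the set of \emph{fibration structures} is
  $\Fib(A) := \Pi_{p \in \Gamma^\intv} \Fill(A \circ p)$.
\end{definition}

A map $A \rightarrow \Gamma$ is a \emph{fibration} if $\Fib(A)$ has a global
element, and a \emph{trivial fibration} if $\Pi_\gamma \Ext(A_\gamma)$ has
one. These elements are solutions to universal lifting problems. So trivial
fibrations are the maps that lift against all monomorphisms $m$, and
fibrations are the maps that lift against all pushout products
$\delta_0 \mathbin{\hat\times} m$, where $\delta_0 \colon 1 \rightarrow \intv$
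is the endpoint $0$. The involution on $\intv$ lets us also fill boxes from
the endpoint $1$. Hence our fibrations are those of \cite{frumin}. A map is
\emph{anodyne} if it lifts against all fibrations, and a \emph{homotopy} is
a map $\intv \times X \rightarrow Y$.

\subsection{Review of Fibrations}

We will use the following known results. None of them needs conditions 2
and 3 of definition \ref{def:tame}.

\begin{proposition}[Swan {\cite[Corollary 6.12 and Section 8.1]{swanwred}}]
  \label{prop:awfs}
  There are awfs's $(C, F^t)$ and $(C^t, F)$ on $\catc$, cofibrantly
  generated over the codomain fibration by $\top \colon 1 \rightarrow \Omega$
  and $\delta_0 \mathbin{\hat\times} \top$ respectively.
\end{proposition}

By the meaning of cofibrant generation \cite{swanlift}, an $F^t$-algebra is
a map with extension operators on its fibres, and an $F$-algebra is a map
with a fibration structure. Algebras are composed by solving lifting
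problems in two stages.

\begin{proposition}[Frumin and Van den Berg {\cite[Sections 2--4]{frumin}}]
  \label{prop:frumin}
  \leavevmode
  \begin{enumerate}
  \item Monomorphisms and trivial fibrations form a weak factorisation
    system.
  \item The pullback exponential of a monomorphism and a fibration is a
    fibration. Homotopy is an equivalence relation on maps into a fibrant
    object.
  \item Every trivial fibration is a fibration and a homotopy equivalence.
    The converse holds for maps between fibrant objects.
  \item The inclusion of a strong deformation retract is anodyne.
  \end{enumerate}
\end{proposition}

As usual, $A$ is \emph{contractible} if we have an element of
$\Sigma_{a \in A} \Pi_{a' \in A} \Path(a, a')$. The next results are due to
Cohen, Coquand, Huber and M\"ortberg \cite[Sections 4 and 5]{cchm}. They are
proved in the internal language of a topos by Orton and Pitts
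\cite{ortonpitts}. In their notation we take $\mathtt{Cof} = \Omega$, and
their strictness axiom is not needed.

\begin{proposition}
  \label{prop:standard}
  \leavevmode
  \begin{enumerate}
  \item Fibration structures on $A$ over $\Gamma$ and on $B$ over
    $\Sigma_\Gamma A$ give fibration structures on $\Sigma_A B$, on
    $\Pi_A B$ and on the family of path types of $A$.
  \item To give a fibration structure on $A$ it suffices to give, for each
    path $p$ and open box $(\varphi, u)$ in $A \circ p$, an element of
    $A_{p(1)}$ extending $u_1$.
  \item An extension operator on $A$ makes $A$ contractible. Conversely, a
    contraction of $A$ and a fibration structure on $A$ over $1$ give an
    extension operator. The set $\Sigma_{a} \Path(a, b)$ is always
    contractible.
  \end{enumerate}
\end{proposition}

Fibration structures can clearly be reindexed and passed to retracts.
Extension operators on the fibres of a family give it a fibration
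structure, by extending each $u_i$ separately.

\subsection{Alignment and Equivalences}

The lemmas in this section are variants of arguments in
\cite{cchm,ortonpitts,sattler}. We include proofs because we need to track
exactly which fibration structures they use.

\begin{lemma}
  \label{lem:align}
  There are maps $\Ext(A) \rightarrow \Ext(\Ext(A))$ and
  $\Fill(A) \rightarrow \Ext(\Fill(A))$.
\end{lemma}

\begin{proof}
  Let $f$ be an operator of either kind, and let $f'$ be another, defined on
  $\psi$. Given an input $(\varphi, u)$, note that $u$ and $f'(\varphi, u)$
  agree where both are defined. Set
  $f''(\varphi, u) := f(\varphi \vee \psi,\, u \cup f'(\varphi, u))$. This
  extends $u$, and $f'' = f'$ on $\psi$.
\end{proof}

For $e \colon A \rightarrow B$ we set
$\fib_e(b) := \Sigma_{a \in A} \Path(e(a), b)$ and
\begin{equation*}
  \Eq(e) := \Pi_{b \in B} \Ext(\fib_e(b)).
\end{equation*}
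We write $\isEquiv(e)$ for the usual type stating that each $\fib_e(b)$ is
contractible. If $A$ and $B$ have fibration structures, then proposition
\ref{prop:standard} gives maps in both directions between $\Eq(e)$ and
$\isEquiv(e)$.

Given a set $B$ and, on $\varphi$, a map $e \colon A \rightarrow B$, we set
\begin{equation*}
  \Gl(B, \varphi, A, e) := \{ (b, a) \in B \times \Pi_{[\varphi]} A \mid
  e(a) = b \text{ on } \varphi \}.
\end{equation*}
We write $\unglue$ for its projection to $B$. This is a bijection if $e$ is.

\begin{lemma}
  \label{lem:equiv}
  \leavevmode
  \begin{enumerate}
  \item Let $e \colon A \rightarrow B$ be a map of families over $\Gamma$.
    Elements of $\Fib(B)$ and of $\Pi_\gamma \Eq(e_\gamma)$ give an element
    of $\Fib(A)$.
  \item A fibration structure on a family $A$ over $\intv$ gives a map
    $e \colon A_1 \rightarrow A_0$ and an element of $\Eq(e)$.
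  \item A fibration structure on a set $B$, together with a map
    $e \colon A \rightarrow B$ and $\varepsilon \in \Eq(e)$ on $\varphi$,
    gives an element of $\Eq(\unglue)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For 1, the family $\fib_e$ over $\Sigma_\Gamma B$ has extension operators,
  and so a fibration structure. Hence so does $\Sigma_B \fib_e$. The family
  $A$ is a retract of this, via $a \mapsto (e(a), a, \lambda i.\, e(a))$.

  For 2, the family
  $i \mapsto \Sigma_{e \colon A_i \rightarrow A_0} \isEquiv(e)$ has a
  fibration structure, and contains the identity at $i = 0$. We fill the box
  with $\varphi = \bot$ and evaluate at $1$.

  For 3, let $b \in B$, and let $((b', a), \omega)$ be an element of
  $\fib_\unglue(b)$ on $\psi$. On $\varphi$, the pair $(a, \omega)$ is a
  partial element of $\fib_e(b)$, which $\varepsilon$ extends to some
  $(\bar a, \alpha)$. Filling in $B$ from the endpoint $1$ gives a path
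  $\bar\omega$ ending at $b$ that is equal to $\alpha$ on $\varphi$ and to
  $\omega$ on $\psi$. Then $((\bar\omega(0), \bar a), \bar\omega)$ is the
  required extension.
\end{proof}

\section{Paths in $W$-Types with Reductions}
\label{sec:paths}

\subsection{Review of $W$-Types with Reductions}
\label{sec:reviewW}

A \emph{polynomial} over $Z$ consists of maps
$Z \xleftarrow{h} X \rightarrow Y \xrightarrow{g} Z$. We call $y \in Y_z$ a
\emph{constructor} over $z$, $X_y$ its \emph{arity}, and $h(x)$ the
\emph{sort} of the argument $x$. For a family $M$ over $Z$ we call the
elements of
\begin{equation*}
  T(M)_z := \Sigma_{y \in Y_z} \Pi_{x \in X_y} M_{h(x)}
\end{equation*}
the \emph{nodes} of $M$. A \emph{polynomial with reductions} has in addition
a subobject $R \subseteq X$ such that $h(x) = g(y)$ for $x \in R \cap X_y$.
It is \emph{monic} if each $R \cap X_y$ has at most one element. In that
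case we say a node $(y, \alpha)$ \emph{reduces} if there is
$x \in R \cap X_y$, and that it \emph{reduces to} $\alpha(x)$. An
\emph{algebra} is a map $s \colon T(M) \rightarrow M$ over $Z$ such that
$s(t) = m$ whenever $t$ reduces to $m$. The initial algebra $(W, \sup)$ is
the \emph{$W$-type with reductions}. It exists by
\cite[Theorem 3.19]{swanwred}. We also write $W$ for its total object.

The axiom $\wisc$ says that every family $(X_y)_{y \in Y}$ has a \emph{cover
base}. This is a family of surjections
$\pi_c \colon \hat X_c \twoheadrightarrow X_y$, for $y \in Y$ and
$c \in C_y$, with the following property. If $(E_x)_{x \in X_y}$ is a family
of inhabited sets, then $\Pi_{d \in \hat X_c} E_{\pi_c(d)}$ is inhabited for
some $c \in C_y$ \cite[Lemma 3.6]{swanwred}.

\subsection{Terms and Equality of Nodes}

We first cover the elements of an algebra by well founded terms. The terms
are those used in \cite[Section 3.2]{swanwred}.

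\begin{lemma}
  \label{lem:terms}
  For every polynomial there is an object $W_0$ with a well founded relation
  $<$ and the following property. For each map
  $s \colon T(M) \rightarrow M$ over $Z$ there is a subobject
  $W_1 \subseteq W_0$ and a map $\nu \colon W_1 \rightarrow T(M)$ such that,
  writing $\val := s \circ \nu$,
  \begin{enumerate}
  \item if $\nu(w) = (y, \alpha)$ and $x \in X_y$, then
    $\alpha(x) = \val(w')$ for some $w' < w$ in $W_1$, and
  \item the image of $\val$ is closed under $s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a cover base for the arities. Let $W_0$ be the ordinary dependent
  $W$-type with a constructor $(y, c)$ of arity $\hat X_c$ for each
  $c \in C_y$, with sorts $h \circ \pi_c$. Such types exist in any topos with
  natural number object \cite{moerdijkpalmgren,gambinohyland}. Let $<$ be the
  immediate subtree relation.

  We define ``$w$ represents $m$'' as the least relation with the following
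  property. If $w = \sup((y, c), \beta)$, $(y, \alpha)$ is a node of $M$, and
  $\beta(d)$ represents $\alpha(\pi_c(d))$ for all $d$, then $w$ represents
  $s(y, \alpha)$. Since $\pi_c$ is surjective, induction on $w$ shows that
  there is at most one such $\alpha$, and that $w$ represents at most one
  element. Let $W_1$ consist of those $w$ that represent something, and set
  $\nu(w) := (y, \alpha)$. Then 1 holds by the surjectivity of $\pi_c$. For
  2, suppose each $\alpha(x)$ is represented. The cover base provides $c$ and
  $\beta$ such that $\sup((y, c), \beta)$ represents $s(y, \alpha)$.
\end{proof}

An initial algebra has no proper subalgebras, so for $M = W$ the map $\val$
is surjective.

We next show that two nodes can only be identified if one of them reduces.
We will need this in slightly greater generality. By a \emph{signature} we
mean an endofunctor $T$ on $\catc/Z$ with a partial map
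$T(M) \rightharpoonup M$, read as ``reduces to'', for each $M$. For each
$f \colon M \rightarrow M'$ we require that $T(f)(t)$ reduces exactly when
$t$ does, and that it reduces to $f(m)$ when $t$ reduces to $m$. Algebras are
defined as before. Every monic polynomial with reductions is a signature.

\begin{lemma}
  \label{lem:noconf}
  Let $(W, \sup)$ be an initial algebra for a signature. If
  $\sup(t_1) = \sup(t_2)$, then $t_1 = t_2$, or $t_1$ reduces, or $t_2$
  reduces.
\end{lemma}

\begin{proof}
  For $w \in W_z$ let $\Red(w)$ be the set of $t \in T(W)_z$ that reduce to
  $w$. Set
  \begin{equation*}
    W'_z := \{ (w, N) \mid w \in W_z,\; \Red(w) \subseteq N \subseteq T(W)_z \},
  \end{equation*}
  with projection $\pi \colon W' \rightarrow W$. For $t' \in T(W')$ write
  $t := T(\pi)(t')$. Define $s'(t') := (\sup(t), N')$, where
  \begin{equation*}
    N' := \{t\} \cup \Red(\sup(t)) \cup
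    \bigcup \{ N \mid t' \text{ reduces to some } (w, N) \}.
  \end{equation*}
  If $t'$ reduces to $(w, N)$, then $\sup(t) = w$ and
  $t \in \Red(w) \subseteq N$, so that $s'(t') = (w, N)$. Hence $W'$ is an
  algebra and $\pi$ is a homomorphism. The homomorphism $W \rightarrow W'$ is
  therefore of the form $w \mapsto (w, N(w))$.

  By the formula for $N'$ we have $t_2 \in N(\sup(t_2)) = N(\sup(t_1))$. The
  three parts of the same formula for $N(\sup(t_1))$ give the three cases.
\end{proof}

\subsection{Constructing Fibration Structures by Recursion}

\begin{definition}
  \label{def:preserves}
  Let $A$ be a family over $Z$. A polynomial over $Z$ \emph{preserves
  fibration structures} on $A$ if we are given, for each path $y$ in $Y$, a
  map
  \begin{equation*}
    \Fib(A \circ h) \longrightarrow \Fill(A \circ g \circ y),
  \end{equation*}
  where $A \circ h$ is regarded as a family over
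  $\Sigma_{i \in \intv} X_{y(i)}$.
\end{definition}

Since $\intv$ is connected, a finite sum of such polynomials again preserves
fibration structures. Note that the definition says nothing about
reductions.

Fix a monic polynomial with reductions that preserves fibration structures
on $A$, and let $W$ be its initial algebra. We regard $A$ as a family over
$W$, and write $\mathcal{F}(p) := \Fill(A \circ p)$ for $p \in W^\intv$. Our
aim is to construct a section of $\mathcal{F}$.

Let $t$ be a path of nodes of $W$, with $t(i) = (y_i, \alpha_i)$. We set
$\Arg(t) := \Sigma_i X_{y_i}$, and define
$\alpha_t \colon \Arg(t) \rightarrow W$ by $\alpha_t(i, x) := \alpha_i(x)$.
Definition \ref{def:preserves} gives a map
\begin{equation*}
  \step_t \colon \Pi_{q \in \Arg(t)^\intv} \mathcal{F}(\alpha_t \circ q)
  \longrightarrow \mathcal{F}(\sup \circ\, t).
\end{equation*}
We say $t$ \emph{reduces} if every $t(i)$ does. In that case there is a
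unique $x_i \in R \cap X_{y_i}$ for each $i$, and the path
$q_t(i) := (i, x_i)$ satisfies $\alpha_t \circ q_t = \sup \circ\, t$. So
$f(q_t)$ is a partial element of $\mathcal{F}(\sup \circ\, t)$ for each $f$
in the domain of $\step_t$. Using lemma \ref{lem:align} we replace
$\step_t(f)$ with an extension of this partial element. We then have
\begin{equation}
  \label{eq:step}
  \step_t(f) = f(q_t) \quad \text{whenever $t$ reduces.}
\end{equation}

Let $\Phi \subseteq \Sigma_{p \in W^\intv} \mathcal{F}(p)$ be the least
subobject closed under the rule below.
\begin{equation}
  \label{eq:rule}
  \frac{\Phi(\alpha_t \circ q,\, f(q)) \text{ for all } q \in \Arg(t)^\intv}
  {\Phi(\sup \circ\, t,\, \step_t(f))}
\end{equation}

\begin{lemma}
  \label{lem:single}
  If $\Phi(p, c)$ and $\Phi(p, c')$, then $c = c'$.
\end{lemma}

\begin{proof}
  We use induction on $\Phi(p, c)$. So let $p = \sup \circ\, t$ and
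  $c = \step_t(f)$, and assume that for each $q$, $f(q)$ is the only element
  related to $\alpha_t \circ q$.

  We show by a second induction that $\Phi(p', c')$ and $p' = p$ imply
  $c' = c$. Suppose $(p', c')$ is obtained by \eqref{eq:rule} from $t'$ and
  $f'$, that the premisses satisfy the claim, and that $p' = p$. By lemma
  \ref{lem:noconf} at each $i$, followed by \eqref{eq:or}, one of the
  following holds.

  If $t = t'$, then $f = f'$ by the first induction hypothesis, and so
  $c = c'$.

  If $t$ reduces, then $p = \alpha_t \circ q_t$, and $c = f(q_t)$ by
  \eqref{eq:step}. The first induction hypothesis says that this is the only
  element related to $p$.

  If $t'$ reduces, then $p = \alpha_{t'} \circ q_{t'}$ and $c' = f'(q_{t'})$.
  So $(p, c')$ is one of the premisses, and $c' = c$ by the second induction
  hypothesis.
\end{proof}

\begin{lemma}
  \label{lem:total}
  For every $p \in W^\intv$ there is $c$ with $\Phi(p, c)$.
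\end{lemma}

\begin{proof}
  Take $W_1$, $\nu$ and $\val$ as in lemma \ref{lem:terms}. Since $\val$ is
  surjective and $\intv$ is internally projective, $p = \val \circ w$ for
  some path $w$ in $W_1$. The relation $<$ is well founded on $W_1$, so by
  tameness we may use $\prec$-induction on $w$.

  Set $t := \nu \circ w$, so that $\val \circ w = \sup \circ\, t$. Let
  $q \in \Arg(t)^\intv$. For each $j$, writing $q(j) = (i, x)$, there is
  $w' < w(i)$ with $\val(w') = \alpha_t(q(j))$. By projectivity there is then
  a path $w' \prec w$ with $\val \circ w' = \alpha_t \circ q$. By induction
  $\alpha_t \circ q$ is related to some element, which is unique by lemma
  \ref{lem:single}. These elements form a function $f$, to which we apply
  \eqref{eq:rule}.
\end{proof}

Hence $\Phi$ is the graph of a section of $\mathcal{F}$, and we have proved
the main theorem of this section.

\begin{theorem}
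  \label{thm:descent}
  Let $W$ be the initial algebra of a monic polynomial with reductions over
  $Z$. If the polynomial preserves fibration structures on a family $A$, then
  the pullback of $A$ to $W$ is a fibration.
\end{theorem}

\section{Constructing Univalent Universes}
\label{sec:univ}

\subsection{Outline of the Construction}

We start from a universe $V$ of arbitrary sets, with no fibrancy condition.
We then define a set $\Code_A$ of reasons why $A \in V$ should count as
fibrant, and take $U := \Sigma_{A \in V} \Code_A$. One such reason is that
$A$ is built from coded types by a type former. Another is that $A$ is
equivalent to a coded type.

For univalence we must extend a partial type equivalent to $B$ to a total
one. The extension has to agree with the partial type exactly, both as an
element of $V$ and in its code. For the codes we arrange this with a
reduction. For $V$ we need a strict form of glueing along arbitrary truth
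values. Orton and Pitts take this as an axiom, which they verify in presheaves
when the truth values are levelwise decidable. We will instead construct $V$,
using reductions once more.

\subsection{Glueing Universes}

\begin{definition}
  A \emph{glueing universe} is a family $(\El A)_{A \in V}$ with the
  following operation. Given $B \in V$ and, on $\varphi$, an element
  $A \in V$ and a map $e \colon \El A \rightarrow \El B$, it returns
  $G \in V$ and a bijection $\El G \cong \Gl(\El B, \varphi, \El A, e)$. On
  $\varphi$ we require that $G = A$ and that the bijection is
  $a \mapsto (e(a), a)$.
\end{definition}

Given a family $(Q_a)_{a \in S}$, we call a set \emph{small} if there exists a
surjection onto it from some $Q_a$. We write $\pow_s(M)$ for the set of small
subsets of $M$, which is a functor under direct image. We write
$\widetilde{M}$ for the set of partial elements of $M$.

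\begin{lemma}
  \label{lem:domain}
  For any object $E$ and family $(Q_a)_{a \in S}$ there is an object $D$ with
  maps
  \begin{equation*}
    \atom \colon E \rightarrow D, \qquad
    \mkset \colon \pow_s(D) \rightarrow D, \qquad
    \glue \colon D \times \widetilde{D} \rightarrow D
  \end{equation*}
  such that $\atom$ and $\mkset$ are injective, $\glue(d, \varphi, a) = a$ on
  $\varphi$, and
  \begin{equation*}
    \glue(d, \varphi, a) = \glue(d', \varphi, a') \;\Rightarrow\;
    \varphi \vee (d, a) = (d', a').
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider the signature $T(M) := E + \pow_s(M) + M \times \widetilde{M}$, in
  which $(d, \varphi, a)$ reduces to $a$ on $\varphi$ and nothing else
  reduces. By lemma \ref{lem:noconf} it suffices to construct an initial
  algebra. This is a problem of the kind solved in \cite{blass,fps}, and in
  our setting a short solution set argument is enough.

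  Take the polynomial with constructors $E + S + \Omega$, of arities
  $\emptyset$, $Q_a$ and $1 + [\varphi]$ respectively. A $T$-algebra is an
  algebra for this polynomial that satisfies the reduction equation, and in
  which the value at $(a, f)$, for $a \in S$, depends only on the image of
  $f$. These conditions pass to subalgebras and to internal products. Take
  $W_0$ as in lemma \ref{lem:terms}. There is an object of all pairs
  consisting of a partial equivalence relation on $W_0$ and a $T$-algebra
  structure on its quotient. Let $D$ be the least subalgebra of the product of
  all these algebras. By lemma \ref{lem:terms} any $T$-algebra $M$ has a
  subalgebra isomorphic to one of the factors, so there is a homomorphism
  $D \rightarrow M$. It is unique because equalisers are subalgebras.
\end{proof}

\begin{definition}
  The family $(Q_a)_{a \in S}$ is a \emph{notion of smallness} if, internally,
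  $\intv$ is small, subsets of small sets are small, and sums and products of
  small sets over small sets are small.

  A family $(\El A)_{A \in V}$ is \emph{closed under $\Sigma$} if we are given
  an operation taking $A \in V$ and $B \colon \El A \rightarrow V$ to an
  element $\sigma(A, B)$ of $V$ and a bijection
  $\El \sigma(A, B) \cong \Sigma_{a \in \El A} \El B(a)$. Closure under $\Pi$
  and under $\Path$ are defined in the same way.
\end{definition}

\begin{proposition}
  \label{prop:ambient}
  Every family $X$ over $\Gamma$ is a pullback of a glueing universe. If the
  fibres of $X$ are small for some notion of smallness, then the glueing
  universe can be taken closed under $\Sigma$, $\Pi$ and $\Path$.
\end{proposition}

\begin{proof}
  Apply lemma \ref{lem:domain} with $E := \Sigma_\Gamma X + \intv$. For the
  first claim take $S := \emptyset$ and $V := \pow(D)$. For the second use the
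  given notion of smallness and take $V := \pow_s(D)$. In both cases $\El A$
  is the set of elements of $A$, and $X$ is classified by the map sending
  $\gamma$ to the image of $X_\gamma$ under $\atom$.

  Given $B$, $\varphi$, $A$ and $e$, consider the map
  \begin{equation*}
    \Gl(B, \varphi, A, e) \longrightarrow D, \qquad
    (b, a) \longmapsto \glue(b, \varphi, a).
  \end{equation*}
  If $(b, a)$ and $(b', a')$ have the same image, then either they are equal
  or $\varphi$ holds. In the latter case $a = a'$ by the reduction, and so
  $b = e(a) = e(a') = b'$. Hence the map is injective, and we take $G$ to be
  its image. On $\varphi$ the map is $(b, a) \mapsto a$, so $G = A$ and the
  bijection is as required. For the second claim, note that $G$ is small by
  the closure properties.

  For the second claim we also need the type formers. The set $2$ is small,
  being a subset of $\intv$. So the Kuratowski pair, formed using $\mkset$, is
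  an injection $D \times D \rightarrow D$. It embeds $\Sigma_A B$ in $D$.
  Applying $\mkset$ to graphs embeds $\Pi_A B$ in $D$. Path types are subsets
  of products over the copy of $\intv$ in $D$. All the images are small.
\end{proof}

\subsection{The Universe of Codes}

Fix a glueing universe $V$, and a polynomial $\Theta$ over $V$ that preserves
fibration structures on $\El$. We have in mind finite sums of the following
examples.
\begin{enumerate}
\item Suppose $\chi \colon \Gamma \rightarrow V$ classifies a fibration. We
  take a constructor over $\chi(\gamma)$ of empty arity for each
  $\gamma \in \Gamma$.
\item Suppose $V$ is closed under $\Sigma$. We take a constructor over
  $\sigma(A, B)$ for each pair $(A, B)$. Its arity is $1 + \El A$, with sorts
  $A$ and $B(a)$. We treat $\Pi$ in the same way.
\item Suppose $V$ is closed under $\Path$. We take a constructor over the
  element of $V$ for $\Path(a, a')$ for each $A \in V$ and $a, a' \in \El A$.
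  It has one argument, of sort $A$.
\end{enumerate}
The first preserves fibration structures by assumption. For the second, an
element of $\Fib(\El \circ\, h)$ along a path $(A_i, B_i)$ restricts to
fibration structures on $A$ over $\intv$ and on $B$ over $\Sigma_i \El A_i$.
We apply proposition \ref{prop:standard} and evaluate at the identity path.
The third is similar.

We add to $\Theta$ the following constructors over each $A \in V$. For every
$B \in V$, $e \colon \El A \rightarrow \El B$, $\varepsilon \in \Eq(e)$ and
$\varphi \in \Omega$ there is a constructor $\eq(B, e, \varepsilon, \varphi)$
of arity $1 + [\varphi]$. Its first argument has sort $B$. Its second argument
has sort $A$, and the constructor reduces there. There are no other
reductions.

This is a monic polynomial with reductions. We write $(\Code_A)_{A \in V}$ for
its initial algebra and $U$ for the total object, and we regard $\El$ as a
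family over $U$. Thus for $k \in \Code_B$, and $k' \in \Code_A$ on $\varphi$,
we have a code
\begin{equation*}
  \eq(B, e, \varepsilon, \varphi; k, k') \in \Code_A
\end{equation*}
that is equal to $k'$ on $\varphi$.

\begin{lemma}
  \label{lem:elfib}
  The family $\El$ over $U$ is a fibration.
\end{lemma}

\begin{proof}
  The constructors $\eq$ preserve fibration structures, by part 1 of lemma
  \ref{lem:equiv} applied to the first argument. So theorem \ref{thm:descent}
  applies.
\end{proof}

We fix a fibration structure on $\El$ over $U$. In particular each $\El B$,
for $B \in U$, now has a fibration structure.

\begin{lemma}
  \label{lem:eep}
  Each $B \in U$ gives an extension operator on
  \begin{equation*}
    \Sigma_{A \in U} \Sigma_{e \colon \El A \rightarrow \El B} \Eq(e).
  \end{equation*}
  It takes a partial element in which $e$ is a bijection to an element in
  which $e$ is a bijection.
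\end{lemma}

\begin{proof}
  Write the given element of $U$ as $(B, k)$, and let
  $((A, k'), e, \varepsilon)$ be defined on $\varphi$. Let $G \in V$ be the
  result of glueing, with its map $\unglue \colon \El G \rightarrow \El B$. On
  $\varphi$ we have $G = A$ and $\unglue = e$. Part 3 of lemma \ref{lem:equiv}
  gives $\varepsilon' \in \Eq(\unglue)$. Applying lemma \ref{lem:align} at each
  point of $\El B$, we may assume that $\varepsilon' = \varepsilon$ on
  $\varphi$. Now set
  \begin{equation*}
    k'' := \eq(B, \unglue, \varepsilon', \varphi; k, k') \in \Code_G.
  \end{equation*}
  On $\varphi$ this is equal to $k'$. So
  $((G, k''), \unglue, \varepsilon')$ is an extension. Finally, $\unglue$ is a
  bijection when $e$ is.
\end{proof}

\begin{definition}
  A \emph{univalent universe} is a fibration $\El$ over a fibrant object $U$
  such that
  $\Sigma_{A \in U} \Sigma_{e \colon \El A \rightarrow \El B} \isEquiv(e)$ is
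  contractible, uniformly in $B \in U$.

  It has \emph{realignment} if the following holds whenever $X$ over $\Gamma$
  is a pullback of $\El$ and $\Gamma'$ is a subobject of $\Gamma$. Every
  pullback square from $X|_{\Gamma'}$ to $\El$ extends to a pullback square
  from $X$ to $\El$.
\end{definition}

The contractibility condition is one of the standard equivalent forms of the
univalence axiom \cite[Section 5.8]{hottbook}.

\begin{lemma}
  \label{lem:univalent}
  The family $\El$ over $U$ is a univalent universe with realignment.
\end{lemma}

\begin{proof}
  Let $(\varphi, A)$ be an open box in $U$. On $\varphi$ we have a path in
  $U$, and so a fibration structure on $i \mapsto \El A_i$. Part 2 of lemma
  \ref{lem:equiv} then gives $e \colon \El A_1 \rightarrow \El A_0$ and an
  element of $\Eq(e)$, on $\varphi$. Lemma \ref{lem:eep} with $B := A_0$
  extends $A_1$ to an element of $U$. So $U$ is fibrant by part 2 of
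  proposition \ref{prop:standard}.

  For univalence it suffices to extend a partial element $(A, e, w)$ with
  $w \in \isEquiv(e)$. We convert $w$ to an element of $\Eq(e)$, extend by
  lemma \ref{lem:eep} to some $(G, e', \varepsilon')$, and convert
  $\varepsilon'$ to an element of $\isEquiv(e')$. The type $\isEquiv(e')$ has
  a fibration structure and is a homotopy proposition
  \cite[Section 4.4]{hottbook}. Since we have an element, it is contractible.
  It therefore has an extension operator, which we apply to $w$.

  For realignment, let $B \colon \Gamma \rightarrow U$ classify $X$. On
  $\gamma \in \Gamma'$ we are given $A \in U$ and a bijection
  $e \colon \El A \rightarrow \El B(\gamma)$. Each $\fib_e(b)$ is isomorphic to
  $\Sigma_{b'} \Path(b', b)$, which gives an element of $\Eq(e)$. Lemma
  \ref{lem:eep} extends $A$ and the bijection over all of $\Gamma$.
\end{proof}

We can now deduce the main theorem of this section.

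\begin{theorem}
  \label{thm:universe}
  Every fibration $X$ over $\Gamma$ is the pullback of a univalent universe
  with realignment along a monomorphism $\Gamma \rightarrowtail U$. If the
  fibres of $X$ are small for some notion of smallness, then $U$ can be taken
  closed under $\Sigma$, $\Pi$ and $\Path$.
\end{theorem}

\begin{proof}
  Take $V$ from proposition \ref{prop:ambient}. For the first claim let
  $\Theta$ be the first example above, and for the second let it be the sum of
  all the examples. The constructors for $\Gamma$ define a map
  $\Gamma \rightarrow U$ that classifies $X$. It is monic by lemma
  \ref{lem:noconf}, since these constructors never reduce. The other
  constructors of $\Theta$ lift the operations for $\Sigma$, $\Pi$ and $\Path$
  from $V$ to $U$. Now apply lemma \ref{lem:univalent}.
\end{proof}

\section{The Model Structure}
\label{sec:model}

We now pass from universes to a model structure, following the strategy of
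Sattler \cite{sattler}; see also \cite{cavallosattler}. Write $[X, Z]$ for the
set of homotopy classes of maps into a fibrant object $Z$. As in Cisinski's
work \cite{cisinski}, we say $f \colon X \rightarrow Y$ is a \emph{weak
equivalence} if $[Y, Z] \rightarrow [X, Z]$ is a bijection for all fibrant $Z$.

Weak equivalences clearly satisfy $2$-out-of-$3$ and include the homotopy
equivalences. By the Yoneda lemma, a weak equivalence between fibrant objects
is a homotopy equivalence.

\begin{lemma}
  \label{lem:anodyne}
  Anodyne maps are monic weak equivalences. They are stable under pushout
  product with monomorphisms and under pullback along fibrations.
\end{lemma}

\begin{proof}
  Let $j \colon B' \rightarrow B$ be anodyne. It is monic because it lifts
  against trivial fibrations. Stability under pushout product is the transpose
  of part 2 of proposition \ref{prop:frumin}. So $Z^j$ is a trivial fibration
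  for fibrant $Z$. Lifting against $0 \rightarrow 1$ and
  $2 \rightarrow \intv$ shows that $[B, Z] \rightarrow [B', Z]$ is surjective
  and injective.

  Let $f \colon A \rightarrow B$ be a fibration. To see that the pullback of
  $j$ is anodyne, it suffices to extend to $A$ any section of a fibration
  $X \rightarrow A$ that is defined over $B'$. This amounts to extending a
  section of $\Pi_f X \rightarrow B$ along $j$, and $\Pi_f X \rightarrow B$ is
  a fibration.
\end{proof}

\begin{lemma}
  \label{lem:acyclic}
  A fibration that is a weak equivalence is a trivial fibration.
\end{lemma}

\begin{proof}
  Let $p \colon X \rightarrow Y$ be such a map, and choose an anodyne map
  $j \colon Y \rightarrow Y'$ with $Y'$ fibrant. By theorem \ref{thm:universe},
  $p$ is classified by a map from $Y$ to a fibrant object $U$, and this map
  extends along $j$. So $p$ is the pullback along $j$ of a fibration
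  $p' \colon X' \rightarrow Y'$. By lemma \ref{lem:anodyne} the map
  $X \rightarrow X'$ is anodyne, and so $p'$ is a weak equivalence. Its domain
  and codomain are fibrant, so it is a homotopy equivalence, and hence a
  trivial fibration by proposition \ref{prop:frumin}. The same then holds for
  its pullback $p$.
\end{proof}

\begin{theorem}
  \label{thm:model}
  Let $\catc$ be a topos with natural number object that satisfies $\wisc$,
  and let $\intv$ be a tame interval. Then the monomorphisms, fibrations and
  weak equivalences form a proper, cartesian closed model structure on $\catc$.
  The awfs's $(C, F^t)$ and $(C^t, F)$ make it an algebraic model structure.
\end{theorem}

\begin{proof}
  By proposition \ref{prop:frumin} and lemma \ref{lem:acyclic}, the trivial
  fibrations are exactly the fibrations that are weak equivalences. Anodyne
  maps are monic weak equivalences by lemma \ref{lem:anodyne}. Conversely,
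  factor a monic weak equivalence $m$ as an anodyne map $j$ followed by a
  fibration. The fibration is a weak equivalence, and so is trivial. Hence $m$
  lifts against it and is a retract of $j$. The weak factorisation systems
  underlying the two awfs's therefore form a model structure.

  It is left proper because all objects are cofibrant. It is right proper
  because every weak equivalence is an anodyne map followed by a trivial
  fibration, and both classes are stable under pullback along fibrations. The
  pushout product axiom follows from lemma \ref{lem:anodyne} and the fact that
  pushout products of monomorphisms are monic.

  An algebraic model structure \cite{riehl} also requires a morphism of awfs's
  $(C^t, F) \rightarrow (C, F^t)$. Such morphisms correspond to double functors
  from $F^t$-algebras to $F$-algebras over the double category of squares in
  $\catc$ \cite[Section 2]{bourkegarner}. We send a map with extension
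  operators to the same map with the fibration structure that extends each
  $u_i$ separately. This preserves morphisms of algebras and identities. It
  also preserves composition: for a composite $X \rightarrow Y \rightarrow Z$,
  both fibration structures first extend the image of $u_i$ in $Y$, and then
  extend $u_i$ over the result.
\end{proof}

\section{Realizability Toposes}
\label{sec:rt}

Let $\pca$ be a pca with more than one element. We use the following facts
about $\rt(\pca)$, which can be found in \cite{vanoosten}. The partitioned
assemblies are projective, are closed under finite limits, and cover every
object. The assemblies are closed under dependent sums and products. The global
sections functor, which we write as $\pt$, is exact and has a full and faithful
right adjoint $\nabla$. Each $\nabla S$ is isomorphic to a partitioned assembly
in which all points have the same realizer.

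It follows that a map $Q \rightarrow S$ of partitioned assemblies has
internally projective fibres. Indeed, any object over $S$ is covered by a
partitioned assembly $P$, and $P \times_S Q$ is projective. This also gives
$\wisc$, as in \cite{vdberg}: to get a cover base for a map, cover first its
codomain and then the pullback of its domain by partitioned assemblies.

\subsection{The Interval is Tame}

We take $\intv := \nabla 2$. It is a Boolean algebra with $0 \neq 1$, because
$\nabla$ preserves finite limits and the initial object. The following is a
familiar application of the recursion theorem.

\begin{lemma}
  \label{lem:wf}
  A relation $<$ on an object $X$ of $\rt(\pca)$ is well founded if and only if
  $\pt(<)$ is a well founded relation on the set $\pt(X)$.
\end{lemma}

\begin{proof}
  Write $X$ as $(X, \approx)$, and represent $<$ by a strict relation
  $L(y, x) \subseteq \pca$. Global points are represented by the $x$ for which
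  $[x \approx x]$ is non empty, and $\pt(<)$ holds when $L(y, x)$ is non empty.
  A strict predicate $P$ is inductive exactly when there is $e \in \pca$ with
  the following property. If $r \in [x \approx x]$, and $g n \in P(y)$ for all
  $y$ and all $n \in L(y, x)$, then $e r g \in P(x)$.

  Suppose $<$ is well founded. Let $P(x)$ be $[x \approx x]$ if $x$ represents a
  point in the well founded part of $\pt(<)$, and empty otherwise. Then
  $e := \lambda r g.\, r$ shows that $P$ is inductive. So every point lies in
  the well founded part.

  Conversely, suppose $\pt(<)$ is well founded and $e$ shows that $P$ is
  inductive. By strictness there is $l \in \pca$ with $l n \in [y \approx y]$
  for all $n \in L(y, x)$. By the recursion theorem there is $z \in \pca$ with
  $z r \simeq e r (\lambda n.\, z (l n))$. Induction on $\pt(<)$ shows that
  $z r \in P(x)$ for all $r \in [x \approx x]$. So $P$ is all of $X$.
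\end{proof}

\begin{lemma}
  The interval $\nabla 2$ is tame.
\end{lemma}

\begin{proof}
  The exponential $2^{\nabla 2}$ is the assembly of tracked functions. These are
  constant, since both points of $\nabla 2$ have the same realizer. So
  $\nabla 2$ is connected. It is internally projective because it is a
  partitioned assembly.

  Let $<$ be well founded on $X$. By lemma \ref{lem:wf} we have an ordinal rank
  function on $\pt(X)$. Suppose $q \prec p$ for global points $p, q$ of
  $X^\intv$. Since $1$ is projective, for each $j \in \{0, 1\}$ there is
  $i \in \{0, 1\}$ with $q(j) < p(i)$. So the maximum of the ranks of the two
  endpoints is smaller for $q$ than for $p$. Hence $\pt(\prec)$ is well founded,
  and so is $\prec$, by lemma \ref{lem:wf} again.
\end{proof}

Theorems \ref{thm:universe} and \ref{thm:model} now give the following. The case
of $\eff$ proves \cite[Conjecture 9.4]{swanwred}.

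\begin{theorem}
  \label{thm:rtmodel}
  The awfs's $(C, F^t)$ and $(C^t, F)$ for the interval $\nabla 2$ form a proper,
  cartesian closed, algebraic model structure on $\rt(\pca)$. On fibrant objects
  it restricts to the model structure of Frumin and Van den Berg. Every fibration
  is a pullback of a univalent universe.
\end{theorem}

\subsection{A Hierarchy of Univalent Universes}
\label{sec:rtuniv}

The notions of smallness we need are essentially the classes of small maps of
Joyal and Moerdijk \cite[Chapter IV]{joyalmoerdijk}. We check the required
properties directly.

\begin{lemma}
  \label{lem:small}
  Suppose there are arbitrarily large inaccessible cardinals. Then every map in
  $\rt(\pca)$ has small fibres for some notion of smallness.
\end{lemma}

\begin{proof}
  Let $\kappa > |\pca|$ be inaccessible. Let $S$ be $\nabla$ of the set of pairs
  $(\lambda, e)$ with $\lambda < \kappa$ an ordinal and
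  $e \colon \lambda \rightarrow \pca$. Let $Q$ be the partitioned assembly of
  triples $(\lambda, e, \xi)$ with $\xi < \lambda$, with realizer $e(\xi)$. We
  use the family $Q \rightarrow S$, whose fibres are internally projective.

  Suppose $f \colon X \rightarrow Y$ is a map of assemblies whose underlying
  function has fibres of cardinality less than $\kappa$. For each $y$, enumerate
  by an ordinal the pairs $(x, n)$ such that $f(x) = y$ and $n$ realizes $x$.
  This defines a map $Y \rightarrow S$, and the pullback of $Q$ along it covers
  $X$ over $Y$. So $f$ has small fibres.

  Smallness of fibres can be checked after covering the codomain, and it passes
  to quotients. Hence any given map has small fibres once $\kappa$ is large
  enough. Also $\intv$ is small. Every $[\varphi]$ is small, since $\Omega$ is
  covered by $\nabla \pow(\pca)$, and over this $[\varphi]$ is covered by the
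  partitioned assembly of pairs $(P, n)$ with $n \in P$, realized by $n$.

  The sets $\Sigma_{t \in Q_a} Q_{b(t)}$ and $\Pi_{t \in Q_a} Q_{b(t)}$, for
  $a \in S$ and $b \colon Q_a \rightarrow S$, are the fibres of maps of
  assemblies. Since $\kappa$ is inaccessible, they are small by the above.

  Now let $(B_x)_{x \in A}$ be a family of small sets, and let
  $\pi \colon Q_a \twoheadrightarrow A$. By the projectivity of $Q_a$ there
  exist $b$ and a family of surjections
  $Q_{b(t)} \twoheadrightarrow B_{\pi(t)}$. So $\Sigma_A B$ is a quotient of
  $\Sigma_t Q_{b(t)}$, and is small. A subset of $A$ is a sum of sets
  $[\varphi]$, so it is small too. Finally, $\Pi_A B$ embeds in
  $\Pi_t B_{\pi(t)}$, which by projectivity is a quotient of $\Pi_t Q_{b(t)}$.
\end{proof}

\begin{theorem}
  \label{thm:tower}
  Suppose there are arbitrarily large inaccessible cardinals, and let $X$ be a
  fibration in $\rt(\pca)$. There is a sequence
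  $U_0 \rightarrowtail U_1 \rightarrowtail \cdots$ of univalent universes with
  realignment, with families $\El_n$, such that the following hold.
  \begin{enumerate}
  \item The fibration $X$ and the objects $0$, $1$, $2$ and $\nat$ are pullbacks
    of $\El_0$.
  \item The family $\El_n$ is the restriction of $\El_{n+1}$, and $U_n$ is the
    fibre of $\El_{n+1}$ over a global point.
  \item Each $U_n$ is closed under $\Sigma$, $\Pi$ and $\Path$, by operations
    that commute with the inclusions.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Since $\intv$ is connected, all paths in $0$, $1$, $2$ and $\nat$ are constant,
  so these objects are fibrant. For the same reason a finite coproduct of
  fibrations is a fibration. To get $U_0$, we apply lemma \ref{lem:small} and
  theorem \ref{thm:universe} to the coproduct of $X$ and the maps from these four
  objects to $1$. To get $U_{n+1}$, we apply them to the coproduct of $\El_n$ and
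  $U_n \rightarrow 1$.

  The domain of each of the three operations for $U_n$ is a subobject of the
  corresponding domain for $U_{n+1}$. By realignment we can choose the operations
  for $U_{n+1}$ to extend those for $U_n$.
\end{proof}

\begin{corollary}
  \label{cor:mltt}
  Under the same assumption, for each $n$ the pullbacks of $\El_n$ form a model
  in $\rt(\pca)$ of Martin-L\"of type theory with $\Sigma$, $\Pi$, identity
  types, natural numbers and $n$ nested univalent universes.
\end{corollary}

\begin{proof}
  We use the coherence theorem of Kapulkin and Lumsdaine
  \cite[Section 1.4]{kapulkinlumsdaine}. It turns a map in a locally cartesian
  closed category, with operations for the type formers and with internal
  universes closed under them, into a contextual category with the corresponding
  structure. Theorem \ref{thm:tower} provides the operations and the internal
  universes $U_0, \ldots, U_{n-1}$, and the natural number object has its usual
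  eliminator.

  For identity types we also need the inclusion of constant paths in
  $\Sigma_{a, a'} \Path(a, a')$ to lift against fibrations, in every context. The
  homotopy $(i, p) \mapsto \lambda j.\, p(i \wedge j)$ makes it the inclusion of
  a strong deformation retract, so it is anodyne by proposition
  \ref{prop:frumin}.
\end{proof}

\section{Homotopy Types in Realizability Toposes}
\label{sec:types}

We now compare the homotopy category $\Ho(\rt(\pca))$ with that of spaces. Define
a functor to simplicial sets by
\begin{equation*}
  \Sing(X)_n := \Hom(\nabla [n], X), \qquad [n] = \{0, \ldots, n\}.
\end{equation*}
Each $\nabla[n]$ is projective and non initial, and any map from it to a binary
coproduct factors through one summand. So $\Sing$ preserves finite limits,
epimorphisms and finite coproducts. It therefore preserves finite unions and
pushouts along monomorphisms. For a non empty set $S$, $\Sing(\nabla S)$ is the
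nerve of the contractible groupoid on $S$. In particular $J := \Sing(\intv)$ is
contractible.

\subsection{Fibrant Replacement}

The fibrant replacement $X \rightarrow X^f$ given by the awfs $(C^t, F)$ is the
following $W$-type with reductions \cite[Section 6.2]{swanwred}. There is a
constructor of empty arity for each element of $X$. For each $\varphi \in \Omega$
and $i \in \intv$ there is a constructor of arity
$\{ j \in \intv \mid \varphi \vee (j = 0) \}$, which reduces at $i$ when $i$ lies
in the arity. So the object of nodes of $X^f$ is $X + O \times \intv$, where $O$ is
the object of open boxes in $X^f$. The nodes that reduce form the subobject
\begin{equation*}
  \partial := (O_\top \times \intv) \cup (O \times \{0\}),
\end{equation*}
where $O_\top$ consists of the boxes for which $\varphi$ holds.

\begin{lemma}
  \label{lem:singrepl}
  The map $\Sing(X) \rightarrow \Sing(X^f)$ is a trivial cofibration of simplicial
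  sets.
\end{lemma}

\begin{proof}
  Let $o$ be an $n$-simplex of $\Sing(O)$. A \emph{side} of $o$ is a simplex of
  the form $\sup(o \circ \nabla\gamma, \iota)$, where
  $\gamma \colon [m] \rightarrow [n]$ is any function, $\iota$ is an $m$-simplex
  of $J$, and $(o \circ \nabla\gamma, \iota)$ lies in $\Sing(\partial)$. By
  recursion on ordinals we define increasing sequences of simplicial subsets
  \begin{align*}
    M_\alpha &:= \Sing(X) \cup \sup(O_{<\alpha} \times J), \\
    O_\alpha &:= \{ o \in \Sing(O) \mid \text{all sides of $o$ lie in } M_\alpha \},
  \end{align*}
  where $O_{<\alpha} := \bigcup_{\beta < \alpha} O_\beta$.

  We first show that each simplex of $\Sing(X^f)$ lies in some $M_\alpha$. By
  projectivity it is $\val \circ w$ for some $w \colon \nabla[n] \rightarrow W_1$,
  with notation as in lemma \ref{lem:terms}. By lemma \ref{lem:wf} we may use
  induction on the largest rank of a vertex of $w$. Either $\nu \circ w$ lies in
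  $\Sing(X)$ and we are done, or it has the form $(o, \iota)$. By part 1 of lemma
  \ref{lem:terms} and projectivity, each side of $o$ is $\val \circ w'$ for some
  $w'$ whose vertices each lie below a vertex of $w$. By induction all sides lie
  in some $M_\alpha$, and then $\val \circ w \in M_{\alpha + 1}$.

  The sequence $M_\alpha$ starts at $\Sing(X)$ and is continuous. So it suffices to
  show that each $M_\alpha \rightarrow M_{\alpha + 1}$ is a trivial cofibration.
  Set
  \begin{equation*}
    L := O_{<\alpha} \cup (O_\alpha \cap \Sing(O_\top)), \qquad
    B := (L \times J) \cup (O_\alpha \times \{0\}).
  \end{equation*}
  The inclusion $B \subseteq O_\alpha \times J$ is the pushout product of a
  monomorphism with $\{0\} \rightarrow J$, and so is a trivial cofibration. A
  simplex of $O_\alpha \times J$ lies in $B$ exactly when it lies in
  $O_{<\alpha} \times J$ or in $\Sing(\partial)$. Hence $\sup$ maps $B$ into
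  $M_\alpha$. We claim that $M_\alpha \rightarrow M_{\alpha+1}$ is the pushout of
  $B \rightarrow O_\alpha \times J$. We must check that $\sup$ is injective on the
  simplices outside $B$, and that it sends none of them into $M_\alpha$.

  Since $\Sing$ preserves unions, lemma \ref{lem:noconf} shows that $\sup$ is
  injective on simplices of nodes that lie outside $\Sing(\partial)$. This gives
  the first point. For the second, suppose that $t \in O_\alpha \times J$ lies
  outside $B$ and that $\sup(t) \in M_\alpha$. Then $\sup(t) = \sup(t')$, where $t'$
  lies in $\Sing(X)$ or in $O_\beta \times J$ for some $\beta < \alpha$. Take
  $t' \in \Sing(X)$ if possible, and otherwise take $\beta$ least. Then
  $t' \notin \Sing(\partial)$, since otherwise $\sup(t')$ would be a side of a
  simplex of $O_\beta$, and so would lie in $M_\beta$. Hence $t = t'$. But $t$ lies
  neither in $\Sing(X)$ nor in $O_{<\alpha} \times J$.
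\end{proof}

\begin{lemma}
  \label{lem:singwe}
  The functor $\Sing$ preserves weak equivalences.
\end{lemma}

\begin{proof}
  If $X \rightarrow Y$ is a weak equivalence, then $X^f \rightarrow Y^f$ is a
  homotopy equivalence. The functor $\Sing$ preserves homotopy equivalences, since
  it preserves products and the endpoints of $J$ are joined by an edge. Now apply
  lemma \ref{lem:singrepl}.
\end{proof}

\subsection{Finite Complexes}

A finite simplicial set $K$ is a finite colimit of standard simplices. So the
functor $\Hom(K, \Sing(-))$ is represented by an object $|K|$. The functor $|-|$
preserves finite colimits, and $|\Delta^n| = \nabla[n]$.

\begin{lemma}
  \label{lem:real}
  The functor $|-|$ preserves monomorphisms, and takes horn inclusions to anodyne
  maps. The unit $K \rightarrow \Sing|K|$ is a weak equivalence.
\end{lemma}

\begin{proof}
  For $L \subseteq \Delta^n$, the object $|L|$ is the union of the subobjects
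  $\nabla\sigma \subseteq \nabla[n]$ for the faces $\sigma$ in $L$. This follows by
  induction on the number of faces, since $\nabla$ preserves intersections and the
  empty set, and unions in a topos are pushouts over intersections. In particular
  $|\partial\Delta^n| \rightarrow |\Delta^n|$ is monic. Every monomorphism of finite
  simplicial sets is a finite composite of pushouts of boundary inclusions, which
  gives the first claim.

  Let $j$ be the inclusion $|\Lambda^n_k| \subseteq \nabla[n]$. Let
  $H \colon \intv \times \nabla[n] \rightarrow \nabla[n]$ be the image under $\nabla$
  of the function with $H(0, x) = k$ and $H(1, x) = x$. It maps
  $\intv \times \nabla\sigma$ into $\nabla\sigma$ whenever $k \in \sigma$, and
  $|\Lambda^n_k|$ is a union of such faces. So $H$ and $x \mapsto (1, x)$ exhibit $j$
  as a retract of $\delta_0 \mathbin{\hat\times} j$, which is anodyne.

  The unit is a weak equivalence at $\Delta^n$, since both sides are contractible.
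  The functor $\Sing|-|$ preserves the empty simplicial set, monomorphisms and
  pushouts along them. The general case follows from the glueing lemma for weak
  equivalences, by induction on the dimension and the number of cells.
\end{proof}

\begin{theorem}
  \label{thm:finite}
  For every finite simplicial set $K$ and object $X$ of $\rt(\pca)$, the functor
  $\Sing$ induces a bijection
  \begin{equation*}
    \Ho(\rt(\pca))(|K|, X) \;\cong\; \Ho(\sset)(K, \Sing X).
  \end{equation*}
  It restricts to an equivalence between the full subcategory of $\Ho(\rt(\pca))$ on
  the objects $|K|$ and the homotopy category of finite CW complexes.
\end{theorem}

\begin{proof}
  By lemma \ref{lem:singwe} we may assume $X$ is fibrant. Then $\Sing X$ is a Kan
  complex, by lemma \ref{lem:real}. The inclusion
  $K \times \{0\} \rightarrow K \times \Delta^1$ is a finite composite of pushouts of
  horn inclusions. So by the same lemma $|K \times \Delta^1|$ is a cylinder object for
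  $|K|$. The bijection $\Hom(|K|, X) \cong \Hom(K, \Sing X)$ therefore descends to
  homotopy classes. It is given by applying $\Sing$ and composing with the unit. Since
  the unit is a weak equivalence, $\Sing$ is full and faithful on the objects $|K|$,
  and its essential image consists of the finite homotopy types.
\end{proof}

\begin{remark}
  In $\eff$ the $n$-sphere $|\partial\Delta^{n+1}|$ is a finite assembly. Its points
  are $0, \ldots, n+1$, and each is realized by all the others. There is no conflict
  with \cite[Section 7]{frumin}, where every \emph{fibrant} assembly is shown to be
  homotopy equivalent to a modest set. It just follows that for $n \geq 1$ no fibrant
  replacement of the $n$-sphere is an assembly.
\end{remark}

\subsection{There is No Universe of All Propositions}

We finish by showing why the universes had to be generated inductively.

\begin{proposition}
  Every hom set of $\Ho(\rt(\pca))$ has cardinality at most $|\pca|$. There is no
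  fibration of which every monic fibration is a pullback, even up to fibrewise
  homotopy equivalence. In particular $\nabla 2$ is not tiny.
\end{proposition}

\begin{proof}
  Two global points of an object $(Z, \approx)$ that have a common realizer of
  existence are the endpoints of a map $\nabla 2 \rightarrow Z$. Taking $Z = Y^X$, we
  see that among any set of more than $|\pca|$ maps $X \rightarrow Y$ two are
  homotopic. This gives the first claim.

  Let $N$ be the assembly on $\pca$ in which each element is realized by itself alone.
  Paths in $N$ are constant. So each subset of $\pca$ defines a subobject of $N$ that
  is a fibration. Suppose each of these is fibrewise equivalent to a pullback of one
  fibration $E \rightarrow U$. Then two different subsets are classified by homotopic
  maps $N \rightarrow U$. Filling along the homotopy gives maps over $N$ in both
  directions between the two subobjects, which is impossible.

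  If $(-)^\intv$ had a right adjoint, then the construction of \cite{lops} applied to
  $\top \colon 1 \rightarrow \Omega$ would give a fibration that classifies all monic
  fibrations.
\end{proof}

\section{Conclusion}

\subsection{Comparison With Existing Constructions}

The proofs of fibrancy and univalence in section \ref{sec:univ} use the glueing method
of \cite{cchm}. What is different is the source of the universe. In
\cite{cchm,lops,uemura} it classifies all small fibrations and is obtained from a tiny
interval. Ours is obtained from theorem \ref{thm:descent}.

Presenting a universe as an inductive family over a larger one is the standard
reduction of small induction-recursion to indexed $W$-types \cite{smallir}. Sattler and
Vezzosi \cite{sattlervezzosi} use an indexed higher inductive type in a similar way.
They work over an existing universe of fibrant types, whereas the family over our $V$ is
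not assumed to be a fibration. For Grothendieck toposes, Gratzer, Shulman and Sterling
\cite{gss} obtain universes with realignment by a transfinite construction. Proposition
\ref{prop:ambient} plays the same role without using infinite colimits.

The effective model structure of Gambino, Henry, Sattler and Szumi{\l}o \cite{ghss} is,
despite its name, a different construction. It lives on simplicial objects in a category
with countable coproducts. The programme of Awodey and Emmenegger
\cite{awodeyemmenegger} seeks a higher topos that has $\eff$ as its category of
$0$-types. Here $\eff$ is instead the underlying category of a model category, and the
homotopy theory it presents has no subobject classifier.

\subsection{Directions for Future Work}

We have not treated higher inductive types inside the universes. The construction of
section \ref{sec:univ} applies to any type former that is defined on $V$ and preserves
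fibration structures. What remains is to supply these two ingredients, for pushouts for
example.

The inaccessible cardinals in theorem \ref{thm:tower} serve to close the universes under
$\Pi$ up to isomorphism. Since the hom sets of $\Ho(\eff)$ are countable, it is natural
to ask whether closure up to homotopy equivalence can be obtained in $\zfc$.

Finally, Swan makes two further conjectures about model structures, on cubical assemblies
and on the Kleene-Vesley topos with the real interval
\cite[Conjectures 9.5 and 9.6]{swanwred}. Theorem \ref{thm:model} does not settle these.
The first category is not a topos, and in the second the fibrations are defined by a
different lifting property.

\end{document}
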